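\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Operators related to symmetrized Jacobi expansions]
{A short proof of the weighted estimates for operators related to symmetrized Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\real}{Re}

\def\ab{\alpha,\beta}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\dist{\mathfrak d}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
Langowski proved weighted $L^p$ and weak type $(1,1)$ estimates for the Riesz transforms, the Poisson
maximal operator, the mixed square functions and the Laplace and Laplace-Stieltjes type multipliers of
symmetrized Jacobi expansions. We give a short proof of this theorem. All the operators are expressed
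through functions of a single first order operator, and one kernel estimate, obtained from finite speed of
propagation, serves for all of them. No formula for the Poisson kernel is needed, and all parameters
$\alpha,\beta>-1$ are treated at once.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The starting point of this note is a theorem of Langowski \cite{L1} about the expansions that arise when the
symmetrization procedure of Nowak and Stempak \cite{NSt} is applied to Jacobi polynomials. It gives weighted
estimates for four families of operators, listed below. The proof in \cite{L1} builds on the work of Nowak and
Sj\"ogren \cite{NSj}. There the Jacobi-Poisson kernel is written as a double integral by means of the product
formula of Dijksma and Koornwinder \cite{DK}, which requires $\alpha,\beta\ge-1/2$. In \cite{L1} each operator is
split into an even and an odd part, the parts are associated with kernels, and the kernels are estimated one by one,
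with further cases according to the parity of the order. Later Nowak, Sj\"ogren and Szarek \cite{NSS} found a more
involved formula valid for all $\alpha,\beta>-1$, and Langowski \cite{L2} used it to shorten his proof and to extend
the theorem to that range. This second proof, the simplest earlier one that we know, still treats the kernels family
by family. It also takes from other papers sharp bounds for the Poisson kernel and the boundedness of several of
the operators. For $L^p$ results in the neighboring Jacobi-Dunkl and Heckman-Opdam settings see Ben Salem
and Samaali \cite{BS} and Langen and R\"osler \cite{LR}.

Our aim is to prove the whole theorem, for all $\alpha,\beta>-1$, by one argument. About Jacobi polynomials we use
only textbook facts: orthogonality, the differential equation, the differentiation rule and the classical bound for
the size of a single polynomial. Beyond these we quote only the general weighted theorems for the Hardy-Littlewood
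maximal operator and for Calder\'on-Zygmund operators. No result of \cite{L1,L2,NSj,NSS} is used.

Fix $\alpha,\beta>-1$ and put $a=2\alpha+1$, $b=2\beta+1$, $\rho=|\alpha+\beta+1|/2$. The interval $(-\pi,\pi)$
carries the measure
$$
d\mu(\theta)=A(\theta)\,d\theta,\qquad A(\theta)=\Big|\sin\frac\theta2\Big|^{a}\Big(\cos\frac\theta2\Big)^{b}.
$$
With $f_{\mathrm{odd}}$ denoting the odd part of $f$, the symmetrized derivative and the symmetrized Jacobi
operator are
$$
Df=f'+\frac{A'}{A}f_{\mathrm{odd}}
=f'+\frac{\alpha-\beta+(\alpha+\beta+1)\cos\theta}{\sin\theta}f_{\mathrm{odd}},
\qquad \mathbb J=-D^2+\rho^2 .
$$
Let $\mathbb H_t=\exp(-t\sqrt{\mathbb J})$. The operators in question, defined precisely in
Section \ref{sec:prel}, are
\begin{itemize}
\item[(i)] the Riesz transforms $\mathbb R_N^{\ab}=D^N\mathbb J^{-N/2}$, where $N\ge1$;
\item[(ii)] the maximal operator $\mathbb H_*^{\ab}f=\sup_{t>0}|\mathbb H_tf|$;
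\item[(iii)] the square functions
$\mathbb G_{M,N}^{\ab}f=\|\partial_t^MD^N\mathbb H_tf\|_{L^2(t^{2M+2N-1}dt)}$, where $M,N\ge0$ and $M+N>0$;
\item[(iv)] the multipliers $\mathbb M^{\ab}=m(\sqrt{\mathbb J})$, with $m$ of one of the following two types.
\end{itemize}

\begin{defin}\label{def}
A function $m$ on $[\rho,\infty)$ is of Laplace type (cf.\ \cite{Ste}), respectively of Laplace-Stieltjes type, if
it equals
$$
m_\phi(z)=\int_0^\infty ze^{-tz}\phi(t)\,dt,\qquad\text{respectively}\qquad
m_\nu(z)=\int_{(0,\infty)}e^{-tz}\,d\nu(t).
$$
Here $\phi\in L^\infty(0,\infty)$, and $\nu$ is a signed or complex Borel measure with
$\int e^{-t\rho}\,d|\nu|(t)<\infty$.
\end{defin}

The result to be proved is Theorem \ref{thm:main}, and the plan is the following. The operator $-iD$ has an
orthonormal basis of eigenfunctions. Each of (i), (iii), (iv) comes from a function $F(-iD)$, where the symbol $F$ is
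scalar- or Hilbert space-valued and satisfies Mikhlin's condition. The group $e^{tD}$ moves $|\theta|$ with speed at
most one. Hence, at points a distance $2r$ apart, the kernel of $F(-iD)$ does not change if we subtract from $F$ a
function with Fourier transform supported in $[-r,r]$. After a suitable subtraction the symbol decays like a high
power of $(1+r|x|)^{-1}$. The series for the kernel and for its gradient can then be estimated term by term, and this
gives the standard estimates. The same bound shows that (ii) is dominated by the Hardy-Littlewood maximal operator.

The use of finite speed of propagation to estimate kernels goes back to Cheeger, Gromov and Taylor \cite{CGT}, and
the energy inequality behind it is classical, see Chernoff \cite{Ch}. The device of subtracting a band-limited
function and then applying on-diagonal bounds is taken from Sikora \cite{Si}; Killip, Visan and Zhang
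\cite[Section 3]{KVZ} prove a Mikhlin theorem in this way. Localized kernels for functions of the Jacobi operator
were obtained by Petrushev and Xu \cite{PX} and, from heat kernel bounds, by Coulhon, Kerkyacharian and Petrushev
\cite{CKP}. Our contribution is the observation that this method, applied to $D$ instead of $\mathbb J$, yields the
pointwise vector-valued standard estimates directly and removes all the case distinctions.

Section \ref{sec:prel} fixes the definitions and states the main theorem, together with a multiplier theorem and a
kernel estimate. In Section \ref{sec:L2} the first two are deduced from the third, which is proved in
Section \ref{sec:ker}.

We write $L^2$ for $L^2((-\pi,\pi),d\mu)$ and $\langle\cdot,\cdot\rangle$ for its inner product. Unless another
range is indicated, $\theta$ and $\varphi$ belong to $(-\pi,\pi)\setminus\{0\}$. We set
$$
\dist=\dist(\theta,\varphi)=\big||\theta|-|\varphi|\big|,\qquad
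V(\theta,r)=\mu\big((|\theta|-r,|\theta|+r)\cap(0,\pi)\big).
$$
For $1\le p<\infty$, a weight $w$ is in $A_p^{\ab}$ if
$$
\sup_I\bigg(\frac1{\mu(I)}\int_Iw\,d\mu\bigg)\bigg(\frac1{\mu(I)}\int_Iw^{-1/(p-1)}\,d\mu\bigg)^{p-1}<\infty,
$$
where $I$ runs over the subintervals of $(-\pi,\pi)$ and the second factor means $\|1/w\|_{L^\infty(I)}$ if $p=1$.
Then $w\in L^1(d\mu)$, and $L^p(w\,d\mu)$ embeds continuously in $L^1(d\mu)$ by H\"older's inequality. Moreover,
the restriction of $w$ is an $A_p$ weight on $((0,\pi),d\mu)$. We denote by $\|\cdot\|_{p,w}$ the norm of
$L^p(w\,d\mu)$. The symbol $\|\cdot\|_{p,w}^*$ means the same for $p>1$, and the quasinorm of weak $L^1(w\,d\mu)$
for $p=1$. Fatou's lemma holds for both. The letter $\B$ stands for a separable Hilbert space with norm $\|\cdot\|$.
The constants implied by $\lesssim$ and $\simeq$ may depend on $\alpha,\beta,p,w$ and on the data $M,N,m$.

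\section{Preliminaries and statement of main results} \label{sec:prel}

Let $P_n^{\ab}$ be the Jacobi polynomials, and let $\cP_n=\cP_n^{\ab}=c_nP_n^{\ab}(\cos\theta)$, $c_n>0$, be
normalized in $L^2((0,\pi),d\mu)$. Then $c_n\simeq(n+1)^{1/2}$, see \cite[(4.3.3)]{Sz}. For $n\ge1$ put
$$
\cQ_n(\theta)=\tfrac12\sin\theta\;\cP_{n-1}^{\alpha+1,\beta+1}(\theta),\qquad
\kappa_n=\sqrt{n(n+\alpha+\beta+1)}\simeq n .
$$
Both $\{\cP_n\}_{n\ge0}$ and $\{\cQ_n\}_{n\ge1}$ are orthonormal bases of $L^2((0,\pi),d\mu)$. The first consists of
even functions and the second of odd ones. The differentiation rule and the differential equation
\cite[(4.21.7), (4.2.1)]{Sz} read $\cP_n'=-\kappa_n\cQ_n$ and $(A\cQ_n)'=\kappa_nA\cP_n$, that is,
$D\cP_n=-\kappa_n\cQ_n$ and $D\cQ_n=\kappa_n\cP_n$. So the trigonometric polynomials
$$
E_0=\cP_0/\sqrt2,\qquad E_{\pm n}=\tfrac12(\cP_n\pm i\cQ_n),\quad n\ge1,
$$
form an orthonormal basis of $L^2$. With $\kappa_0=0$ and $\kappa_{-n}=-\kappa_n$ we have
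\begin{equation}\label{eigen}
DE_n=i\kappa_nE_n,\qquad \mathbb JE_n=(\kappa_n^2+\rho^2)E_n,\qquad n\in\mathbb Z.
\end{equation}

Volumes and eigenfunctions are both described by the function
$$
A_r(\theta)=(|\theta|+r)^a(\pi-|\theta|+r)^b,\qquad 0<r\le\pi .
$$
For $0<r,h\le\pi$ one has
\begin{equation}\label{vol}
V(\theta,r)\simeq rA_r(\theta),\qquad A_r(\theta)\lesssim\big(1+(r/h)^a+(r/h)^b\big)A_h(\theta).
\end{equation}
To check this, assume by symmetry that $0<\theta\le\pi/2$, so that $A_r(\theta)\simeq(\theta+r)^a$. If
$r\le\theta/2$, then $A\simeq\theta^a$ on the interval defining $V(\theta,r)$. Otherwise this interval contains
$(\theta+r/4,\theta+r/3)$ and is contained in $(0,3r)\cap(0,\pi)$, and both have measure $\simeq r^{a+1}$. The second
relation holds because $(\theta+r)/(\theta+h)$ lies between $1$ and $r/h$. By \eqref{vol}, $\mu$ is doubling on
$(0,\pi)$, and $V(\theta,r)\simeq V(\varphi,r)$ when $\dist\le2r$.

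\begin{lem}\label{lem:size}
Let $n\in\mathbb Z$ and $h=1/(|n|+1)$. Then $|E_n(\theta)|+h|E_n'(\theta)|\lesssim A_h(\theta)^{-1/2}$.
\end{lem}

\begin{proof}
Since $E_0$ is constant and $E_{-n}=\overline{E_n}$, we may take $n\ge1$. The classical estimate
\cite[(7.32.5)]{Sz} says that
$$
|P_n^{\ab}(\cos\theta)|\lesssim n^{-1/2}(\theta+1/n)^{-\alpha-1/2},\qquad 0\le\theta\le\pi/2 .
$$
Together with $P_n^{\ab}(-x)=(-1)^nP_n^{\beta,\alpha}(x)$ it gives $|\cP_n|\lesssim A_h^{-1/2}$. The same bound with
parameters $\alpha+1,\beta+1$ gives
$$
|\cQ_n(\theta)|\lesssim\frac{|\sin\theta|\,A_h(\theta)^{-1/2}}{(|\theta|+h)(\pi-|\theta|+h)}
\lesssim\min\Big(1,\frac{|\sin\theta|}h\Big)A_h(\theta)^{-1/2}.
$$
It remains to note that $E_n'=i\kappa_nE_n-\frac i2(A'/A)\cQ_n$ and $|A'/A|\lesssim1/|\sin\theta|$.
\end{proof}

For a bounded function $F\colon\R\to\B$ and $f\in L^2$ define
\begin{equation}\label{TF}
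T_Ff=\sum_{n\in\mathbb Z}F(\kappa_n)\langle f,E_n\rangle E_n .
\end{equation}
Call $F$ \emph{rapidly decreasing} if it is measurable and $|x|^k\|F(x)\|$ is bounded for every $k\ge0$. By
Lemma \ref{lem:size}, the suprema of $|E_n|$ and $|E_n'|$ grow at most polynomially in $n$. So for such $F$ the kernel
$$
K_F(\theta,\varphi)=\sum_{n\in\mathbb Z}F(\kappa_n)E_n(\theta)\overline{E_n(\varphi)}
$$
is bounded and $C^1$, and it may be differentiated term by term. In this case \eqref{TF} converges uniformly for
every $f\in L^1(d\mu)$, and $T_Ff(\theta)=\int K_F(\theta,\varphi)f(\varphi)\,d\mu(\varphi)$.

Put $z=z(x)=\sqrt{x^2+\rho^2}$. In view of \eqref{eigen}, the operators (i)--(iv) have the following meaning.
\begin{itemize}
\item[(i)] $\mathbb R_N^{\ab}=T_F$ on $L^2$, where $F(x)=(ix/z)^N$ for $x\ne0$ and $F(0)=0$.
\item[(ii)] $\mathbb H_t=T_F$ on $L^1(d\mu)$, where $F(x)=e^{-tz}$. The supremum defining $\mathbb H_*^{\ab}f$ is
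taken pointwise.
\item[(iii)] For $f\in L^1(d\mu)$, termwise differentiation shows that
$\partial_t^MD^N\mathbb H_tf=T_{F(\cdot)(t)}f$, where
$$
F(x)=\big\{(-z)^M(ix)^Ne^{-tz}\big\}_{t>0}\in\B=L^2(t^{2M+2N-1}dt).
$$
The norm defining $\mathbb G_{M,N}^{\ab}f$ is taken pointwise.
\item[(iv)] $\mathbb M^{\ab}=T_F$ on $L^2$, where $F(x)=m(z)$.
\end{itemize}
These are the operators of \cite{L1}, including the convention for $\mathbb R_N^{\ab}$ when $\rho=0$. The basis used
there is $\Phi_{2n}=\cP_n/\sqrt2$, $\Phi_{2n-1}=\cQ_n/\sqrt2$, and the pair $\Phi_{2n-1},\Phi_{2n}$ spans the same
eigenspace of $\mathbb J$ as the pair $E_{-n},E_n$.

The next statement is the main theorem of \cite{L1} when $\alpha,\beta\ge-1/2$, and that of \cite{L2} in general.

\begin{thm}\label{thm:main}
Let $\alpha,\beta>-1$ and $1\le p<\infty$, and let $w\in A_p^{\ab}$ be even. The inequality
\begin{equation}\label{W}
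\|Tf\|_{p,w}^*\lesssim\|f\|_{p,w}
\end{equation}
holds for all $f\in L^p(w\,d\mu)$ if $T$ is $\mathbb H_*^{\ab}$ or any $\mathbb G_{M,N}^{\ab}$. If $T$ is any
$\mathbb R_N^{\ab}$ or $\mathbb M^{\ab}$, then \eqref{W} holds on $L^2\cap L^p(w\,d\mu)$, and $T$ extends from
there to a unique linear operator satisfying \eqref{W} on $L^p(w\,d\mu)$.
\end{thm}

We obtain it from two results about general symbols. Fix an integer $L>3+\max(a,b,0)$. For $\gamma\in\{0,1\}$ and
$F\colon\R\to\B$ of class $C^{L+1}$ on $\R\setminus\{0\}$, let
$$
[F]_\gamma=\max_{0\le k\le L+1}\;\sup_{x\ne0}\;|x|^{k-\gamma}\Big\|\frac{d^k}{dx^k}\big(F(x)-F(0)\big)\Big\|.
$$
Thus $[F]_0<\infty$ is Mikhlin's condition; it does not require continuity at $0$. The case $\gamma=1$ is needed
only for the maximal operator.

\begin{thm}\label{thm:mult}
Let $p$ and $w$ be as in Theorem \ref{thm:main}, let $\|F(0)\|+[F]_0\le1$, and put $F_\eps(x)=e^{-\eps|x|}F(x)$.
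Then the operators $f\mapsto\|T_{F_\eps}f(\cdot)\|$ satisfy \eqref{W} on $L^p(w\,d\mu)$, uniformly in $\eps>0$.
\end{thm}

Below, $\|\nabla K\|$ abbreviates $\|\partial_\theta K\|+\|\partial_\varphi K\|$.

\begin{thm}\label{thm:ker}
Let $F\colon\R\to\B$ be rapidly decreasing. The following estimates hold with constants depending only on
$\alpha$, $\beta$ and $L$.
\begin{itemize}
\item[(a)] If $0<r\le\pi$ and $\|F(x)\|\le(1+r|x|)^{-L}$ on $\R$, then
$$
\|K_F(\theta,\varphi)\|+r\|\nabla K_F(\theta,\varphi)\|\lesssim\frac1{V(\theta,r)},\qquad \dist\le2r .
$$
\item[(b)] If $\gamma\in\{0,1\}$ and $[F]_\gamma<\infty$, then
$$
\|K_F(\theta,\varphi)\|+\dist\,\|\nabla K_F(\theta,\varphi)\|
\lesssim\frac{[F]_\gamma}{\dist^{\gamma}\,V(\theta,\dist)},\qquad \dist>0 .
$$
\end{itemize}
\end{thm}

Finally, we state the two general theorems that we quote. They concern the space of homogeneous type
$((0,\pi),d\mu,|\cdot|)$ and an $A_p$ weight $w$ on it, $1\le p<\infty$.
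\begin{itemize}
\item[(HL)] The Hardy-Littlewood maximal operator $\mathcal M$ of this space satisfies \eqref{W}; see \cite{Ca}.
\item[(CZ)] Let $T$ be an integral operator whose kernel $K\colon(0,\pi)^2\to\B$ is bounded and $C^1$. Suppose that
$T$ maps $L^2((0,\pi),d\mu)$ to its $\B$-valued version with norm at most $C_0$, and that
$$
\|K(\theta,\varphi)\|+|\theta-\varphi|\,\|\nabla K(\theta,\varphi)\|\le\frac{C_0}{V(\theta,|\theta-\varphi|)},
\qquad\theta\ne\varphi .
$$
Then $f\mapsto\|Tf(\cdot)\|$ satisfies \eqref{W}, with a constant depending only on $C_0,\alpha,\beta,p,w$.
\end{itemize}
The statement (CZ) is a special case of the weighted theorem for vector-valued Calder\'on-Zygmund operators, on which
\cite{L1,L2} also rely; see \cite{RRT,RT}, and \cite[Section 6]{Lo} for a recent treatment. The usual difference
conditions on $K$ follow from the gradient bound by integration along a segment and doubling. The inequality passes
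from bounded compactly supported $f$ to all of $L^p(w\,d\mu)$, because $T$ is continuous from $L^1(d\mu)$ to
$L^\infty$.

\section{$L^2$-boundedness and weighted estimates} \label{sec:L2}

In this section we take Theorem \ref{thm:ker} for granted.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The function $F_\eps$ is rapidly decreasing, $\|F_\eps(x)\|\le1$, and $[F_\eps]_0\lesssim1$ uniformly in $\eps$ by
Leibniz' rule. Orthogonality gives
$$
\int_{-\pi}^\pi\|T_{F_\eps}f\|^2\,d\mu=\sum_n\|F_\eps(\kappa_n)\|^2|\langle f,E_n\rangle|^2
\le\int_{-\pi}^\pi|f|^2\,d\mu .
$$
For $\sigma,\tau\in\{-1,1\}$ let $T^{\sigma,\tau}$ be the integral operator on $(0,\pi)$ with kernel
$K_{F_\eps}(\sigma\theta,\tau\varphi)$. It is obtained from $T_{F_\eps}$ by extension by zero, reflections and
restriction, so its $L^2$ norm is at most $1$. By Theorem \ref{thm:ker}\,(b) with $\gamma=0$, it satisfies the
hypotheses of (CZ) with $C_0\lesssim1$. Since
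$$
T_{F_\eps}f(\sigma\theta)=\sum_{\tau=\pm1}T^{\sigma,\tau}\big[f(\tau\,\cdot)\big](\theta),\qquad 0<\theta<\pi,
$$
and $w$ is even, the theorem follows.
\end{proof}

The symbols from Section \ref{sec:prel} can be checked without computing any derivatives.

\begin{lem}\label{lem:symb}
The symbols $F$ in \emph{(i)}, \emph{(iii)} and \emph{(iv)} satisfy $[F]_0<\infty$. Moreover,
$[e^{-tz}]_1\lesssim t$ for $t>0$.
\end{lem}

\begin{proof}
The function $z=\sqrt{x^2+\rho^2}$ is holomorphic in the double sector $\Sigma=\{x\in\mathbb C:\real x^2>0\}$. There
$\real z^2>\rho^2$, and hence
$$
\real z>\rho,\qquad |x|\le|z|\le\sqrt2\real z,\qquad |z-\rho|^2\le|z-\rho|\,|z+\rho|=|x|^2 .
$$
So all the symbols are holomorphic in $\Sigma$, where they satisfy
\begin{gather*}
|(ix/z)^N|\le1,\qquad |m_\phi(z)|\le\sqrt2\,\|\phi\|_\infty,\qquad |m_\nu(z)|\le\int e^{-t\rho}\,d|\nu|(t),\\
\int_0^\infty|z^Mx^Ne^{-tz}|^2\,t^{2M+2N-1}\,dt
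=\frac{\Gamma(2M+2N)\,|z|^{2M}|x|^{2N}}{(2\real z)^{2M+2N}}\le\Gamma(2M+2N),\\
|e^{-tz}-e^{-t\rho}|\le t|z-\rho|\le t|x| .
\end{gather*}
For real $x\ne0$, the disc with center $x$ and radius $|x|/2$ lies in $\Sigma$. Cauchy's estimates in this disc
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}; the cases of $\mathbb R_N^{\ab}$, $\mathbb M^{\ab}$ and
$\mathbb G_{M,N}^{\ab}$]
By Lemma \ref{lem:symb}, Theorem \ref{thm:mult} applies to a constant multiple of the relevant symbol $F$. It remains
to let $\eps\to0$.

In cases (i) and (iv), take $f\in L^2\cap L^p(w\,d\mu)$. Then $T_{F_\eps}f\to T_Ff$ in $L^2$, hence almost
everywhere along a sequence, and Fatou's lemma gives \eqref{W}. The extension exists and is unique because
$L^2\cap L^p(w\,d\mu)$ is dense in $L^p(w\,d\mu)$ and the target space is complete.

In case (iii), take any $f\in L^p(w\,d\mu)$. For fixed $t>0$ and $\theta$, dominated convergence in the series
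\eqref{TF} shows that $T_{F_\eps}f(\theta)(t)\to\partial_t^MD^N\mathbb H_tf(\theta)$. Fatou's lemma in $t$ yields
$\mathbb G_{M,N}^{\ab}f(\theta)\le\liminf_{\eps\to0}\|T_{F_\eps}f(\theta)\|$, and Fatou's lemma in $\theta$ yields
\eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}; the case of $\mathbb H_*^{\ab}$]
Fix $t>0$, and let $F=e^{-tz}$ and $r=\min(t,\pi)$. Then $F(x)\le e^{-r|x|}\lesssim(1+r|x|)^{-L}$ and
$V(\theta,r)=V(\theta,t)$. Parts (a) and (b) of Theorem \ref{thm:ker}, the latter with $[F]_1\lesssim t$, give
$$
|K_F(\theta,\varphi)|\lesssim\frac1{V(\theta,t)}\quad\text{if }\dist<t,\qquad\quad
|K_F(\theta,\varphi)|\lesssim\frac t{\dist\,V(\theta,\dist)}\quad\text{if }\dist\ge t .
$$
Put $g(\varphi)=|f(\varphi)|+|f(-\varphi)|$ on $(0,\pi)$. Splitting the integral dyadically in $\dist$ and using
doubling, we get
$$
|\mathbb H_tf(\theta)|\lesssim\sum_{j\ge0}\frac{2^{-j}}{V(\theta,2^jt)}
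\int_{\{\varphi\in(0,\pi)\,:\,\dist<2^jt\}}g\,d\mu\lesssim\mathcal Mg(|\theta|),
$$
uniformly in $t$. As $w$ is even, \eqref{W} follows from (HL).
\end{proof}

\section{Kernel estimates} \label{sec:ker}

It remains to prove Theorem \ref{thm:ker}. Part (a) involves no cancellation.

\begin{proof}[Proof of Theorem \ref{thm:ker}\,(a)]
Let $s=r(|n|+1)$, so that $1+r|\kappa_n|\simeq1+s$. By Lemma \ref{lem:size} and the second relation in \eqref{vol},
$$
\frac{|E_n(\theta)|^2+r^2|E_n'(\theta)|^2}{(1+r|\kappa_n|)^{L}}\lesssim\frac{\omega(s)}{A_r(\theta)},
\qquad\text{where}\quad \omega(s)=\frac{1+s^a+s^b}{(1+s)^{L-2}} .
$$
The function $\omega$ is integrable on $(0,\infty)$, since $a,b>-1$ and $L>3+\max(a,b,0)$. Also
$\omega(s')\simeq\omega(s)$ for $s\le s'\le2s$. Therefore
$\sum_{k\ge1}\omega(kr)\lesssim r^{-1}\int_0^\infty\omega\lesssim r^{-1}$, and
$$
\sum_{n\in\mathbb Z}\frac{|E_n(\theta)|^2+r^2|E_n'(\theta)|^2}{(1+r|\kappa_n|)^{L}}
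\lesssim\frac1{rA_r(\theta)}\simeq\frac1{V(\theta,r)} .
$$
Apply the Cauchy-Schwarz inequality to the series for $K_F$, $r\partial_\theta K_F$ and $r\partial_\varphi K_F$. It
bounds each of them by a constant times $V(\theta,r)^{-1/2}V(\varphi,r)^{-1/2}$, which is comparable to
$1/V(\theta,r)$ when $\dist\le2r$.
\end{proof}

Two lemmas reduce part (b) to part (a). The first expresses finite speed of propagation. We write
$\widehat\Psi(t)=\int_\R\Psi(x)e^{-itx}\,dx$.

\begin{lem}\label{lem:speed}
Let $\Psi\colon\R\to\B$ be a Schwartz function with $\widehat\Psi$ supported in $[-r,r]$. Then
$K_\Psi(\theta,\varphi)=0$ whenever $\dist(\theta,\varphi)>r$.
\end{lem}

\begin{proof}
Pairing with vectors of $\B$, we may assume that $\Psi$ is scalar-valued. Let $U_t$, $t\in\R$, be the unitary
operator on $L^2$ given by $U_tE_n=e^{it\kappa_n}E_n$. If $f$ is a finite linear combination of the $E_n$, then
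$u(t,\theta)=U_tf(\theta)$ is smooth and $\partial_tu=Du$. For the even and odd parts $u_0,u_1$ of $u$ in $\theta$
this means
$$
A\,\partial_tu_0=\partial_\theta(Au_1),\qquad \partial_tu_1=\partial_\theta u_0,\qquad 0<\theta<\pi .
$$
So $\mathcal E=A(|u_0|^2+|u_1|^2)$ and $\mathcal F=2A\real(\overline{u_0}u_1)$ satisfy
$\partial_t\mathcal E=\partial_\theta\mathcal F$ and $|\mathcal F|\le\mathcal E$. Moreover, $\mathcal F\to0$ as
$\theta\to0^+$, because $u_1=O(\theta)$ and $a>-1$. Hence, for $0\le t<c<\pi$,
$$
\frac d{dt}\int_0^{c-t}\mathcal E(\pm t,\theta)\,d\theta=(\pm\mathcal F-\mathcal E)(\pm t,c-t)\le0 .
$$
It follows that
\begin{equation}\label{energy}
\int_{|\theta|<c-|t|}|U_tf|^2\,d\mu\le\int_{|\theta|<c}|f|^2\,d\mu,\qquad |t|<c<\pi,
\end{equation}
and by density this holds for every $f\in L^2$.

Let $r<c<\pi$, and let $f,g\in L^2$ vanish outside $\{|\varphi|>c\}$ and $\{|\theta|<c-r\}$, respectively. By
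\eqref{energy}, $\langle U_tf,g\rangle=0$ for $|t|\le r$. Fourier inversion then gives
$$
\langle T_\Psi f,g\rangle=\frac1{2\pi}\int_{-r}^r\widehat\Psi(t)\,\langle U_tf,g\rangle\,dt=0 .
$$
Since $K_\Psi$ is continuous and $c$ is arbitrary, $K_\Psi(\theta,\varphi)=0$ for $|\varphi|-|\theta|>r$. The case
$|\theta|-|\varphi|>r$ follows from $K_\Psi(\theta,\varphi)=\overline{K_{\overline\Psi}(\varphi,\theta)}$, as
$\overline\Psi$ also satisfies the hypothesis.
\end{proof}

The second lemma is a standard approximation fact on the real line.

\begin{lem}\label{lem:approx}
Let $F\colon\R\to\B$ be rapidly decreasing, with $[F]_\gamma\le1$ for some $\gamma\in\{0,1\}$. For every $r>0$ there
is a Schwartz function $\Psi$ with $\widehat\Psi$ supported in $[-r,r]$ such that
$$
\|F(x)-\Psi(x)\|\lesssim r^{-\gamma}(1+r|x|)^{-L},\qquad x\in\R .
$$
\end{lem}

\begin{proof}
Fix a scalar Schwartz function $\eta$ such that $\widehat\eta$ is supported in $[-1,1]$ and equals $1$ near $0$.
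Then $\int\eta=1$ and $\int y^k\eta(y)\,dy=0$ for $k\ge1$. The function $\Psi(x)=\int F(x-y/r)\eta(y)\,dy$ is
Schwartz, and $\widehat\Psi(t)=\widehat F(t)\widehat\eta(t/r)$ is supported in $[-r,r]$. With $\widetilde F=F-F(0)$
we have
\begin{equation}\label{diff}
F(x)-\Psi(x)=\widetilde F(x)-\int\widetilde F(x-y/r)\,\eta(y)\,dy .
\end{equation}
If $r|x|\le1$, the bound $\|\widetilde F(v)\|\le|v|^\gamma$ shows at once that \eqref{diff} has norm
$\lesssim r^{-\gamma}$.

Let $r|x|>1$. For every $v\in\R$,
$$
\bigg\|\widetilde F(x-v)-\sum_{k=0}^{L}\frac{(-v)^k}{k!}\widetilde F^{(k)}(x)\bigg\|
\lesssim|x|^\gamma\Big|\frac vx\Big|^{L+1}.
$$
Indeed, for $|v|\le|x|/2$ this is Taylor's formula, and for $|v|>|x|/2$ each term on the left obeys the bound
separately. Put $v=y/r$ and integrate against $\eta(y)\,dy$. The terms with $k\ge1$ disappear, and so \eqref{diff}
has norm $\lesssim|x|^\gamma(r|x|)^{-L-1}\le r^{-\gamma}(r|x|)^{-L}$.
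\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}\,(b)]
We may assume that $[F]_\gamma\le1$. Fix $\theta,\varphi$ with $\dist>0$, put $r=\dist/2$, and take $\Psi$ from
Lemma \ref{lem:approx}. By Lemma \ref{lem:speed}, $K_F=K_{F-\Psi}$ in a neighborhood of $(\theta,\varphi)$. Part (a),
applied to a constant multiple of $r^\gamma(F-\Psi)$, gives
$$
\|K_F(\theta,\varphi)\|+r\|\nabla K_F(\theta,\varphi)\|\lesssim\frac1{r^\gamma V(\theta,r)}
\simeq\frac1{\dist^\gamma\,V(\theta,\dist)} .
$$
This proves Theorem \ref{thm:ker}, and with it Theorems \ref{thm:mult} and \ref{thm:main}.
\end{proof}

\end{document}
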